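# Irreducible stable I-surfaces and stable I-surfaces of index three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coughlan, Franciosi, Pardini and Rollenske classified the stable I-surfaces of Cartier index at most 2. We extend the classification to all stable I-surfaces of index 3, and to irreducible stable I-surfaces of arbitrary index, normal or not. An irreducible stable I-surface has index 1, 2, 3, 5, 6 or 15, and exactly two components of the moduli space contain such a surface.

## 1. Introduction

We work over $\mathbb C$. For a stable surface $X$ put $R=\bigoplus_{m\ge 0} R_m$, where $R_m=H^0(X,\omega_X^{[m]})$. The *index* of $X$ is the least $m>0$ such that $mK_X$ is Cartier. As in [CFPR], $X$ is a *stable I-surface* if $R$ has Hilbert series
$$\frac{1-\tau^{10}}{(1-\tau)^2(1-\tau^2)(1-\tau^5)}.$$
Equivalently, $\dim R_1=2$ and $\dim R_m=p_m:=3+\binom m2$ for $m\ge2$. Then $K_X^2=1$, $\chi(\mathcal O_X)=3$ and $q(X)=0$.

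Let $\mathfrak M$ be the KSBA moduli space of these surfaces. Let $\mathfrak M^{cl}$ be the closure of the Gieseker moduli space, an irreducible component of dimension 28. We call its members *smoothable*.

### Previous results

* The main theorem of [CFPR], which extends the Gorenstein case [FPR], divides the surfaces of index $\le2$ into types A, B, DD and DE. Type A consists of the semi-log-canonical (slc) hypersurfaces $z^2=f_{10}(x_0,x_1,y)$ in $\mathbb P(1,1,2,5)$. The other three types are reducible. Types A, B and DD are smoothable, while type DE is dense in another component $\mathfrak M^{DE}$. The non-Gorenstein surfaces of type A are dense in a divisor $\mathfrak D_A\subset\mathfrak M^{cl}$.
* Franciosi, Pardini, Rana and Rollenske [FPRR] classified the I-surfaces whose only singular point is a non-canonical T-singularity. The index is 2, 3 or 5. Those of index 3 are complete intersections in $\mathbb P(1,1,2,3,5)$ and are dense in a divisor $\mathfrak D_{1/18}\subset\mathfrak M^{cl}$. Those of index 5, first constructed by Rana and Urzúa, are dense in a further 28-dimensional component $\mathfrak M^{RU}$.
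* In [CFPRR] the general Rana–Urzúa surface is realised as a hypersurface in $\mathbb P(1,3,17,25)$. The "cuspidal" ones are shown to be smoothable and dense in a divisor $\mathfrak D_{cusp}\subset \mathfrak M^{RU}$. That paper also constructs normal examples of index 6 and 15.

To my knowledge, the existing classifications beyond index 2 all prescribe the singularities. The classification of normal degenerations in [AEHK] concerns the different invariants $K^2=2p_g-4$.

### New results

**Theorem 1.** *Let $X$ be a stable I-surface which is irreducible or has index at most 3. Then either $X$ has index at most 2, and so is of type A, B, DD or DE, or $X$ is of one of the following types.*

**Type C.** *A complete intersection in $\mathbb P(1_{x_0},1_{x_1},2_y,3_w,5_z)$,*
$$x_0y=\varepsilon x_1^3,\qquad z^2=f_{10}(x_0,x_1,y,w),\qquad\varepsilon\in\mathbb C .$$
*Here $\omega_X=\mathcal O_X(1)$. The index is 3 if $y^5$ occurs in $f_{10}$, and 6 otherwise.*

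**Type RU.** *A hypersurface in $\mathbb P(1_a,3_b,17_s,25_z)$,*
$$az^2+\theta b^3sz=s^3+g_{34}(a,b)s+g_{51}(a,b),\qquad\theta\in\mathbb C .$$
*Here $\omega_X=\mathcal O_X(5)$. The index is 5 if $b^{17}$ occurs in $g_{51}$, and 15 otherwise.*

*Conversely, every slc surface given by such equations is a stable I-surface.*

The general members of these two families are the surfaces of [FPRR, CFPRR]. What is new is that the list is complete, with no hypothesis on the singularities and, in the irreducible case, none on the index.

**Corollary 2.**

1. *The indices of irreducible stable I-surfaces are exactly 1, 2, 3, 5, 6 and 15.*
2. *Every stable I-surface of index 3 is smoothable and lies on $\mathfrak D_{1/18}$. The only components of $\mathfrak M$ containing a surface of index $\le 3$ are $\mathfrak M^{cl}$ and $\mathfrak M^{DE}$.*
3. *The only components of $\mathfrak M$ containing an irreducible surface are $\mathfrak M^{cl}$ and $\mathfrak M^{RU}$.*
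4. *An irreducible stable I-surface is non-smoothable if and only if it has type RU with $\theta\ne0$. Every irreducible, smoothable, non-Gorenstein one lies on $\mathfrak D_A$, $\mathfrak D_{1/18}$ or $\mathfrak D_{cusp}$.*
5. *The intersection $\mathfrak D_A\cap\mathfrak M^{RU}$ contains no irreducible surface.*

Part 5 confirms, for irreducible surfaces, the suspicion in [CFPRR, §1] that $\mathfrak D_A$ and $\mathfrak D_{cusp}$ do not meet. We do not classify reducible surfaces of index $\ge4$.

The proof first shows that, beyond index 2, the canonical pencil has arithmetic genus one. We then bound the plurigenera by lattice-point counts in a Newton–Okounkov polygon, in which the Weierstrass gap removes one row. For irreducible $X$ this forces the degree of $K_X$ on a fibre to be $2/3$ or $3/5$.

## 2. Preliminaries

Let $X=\bigcup X_i$ be a stable I-surface. Let $(\bar X,\bar D)$ be its normalisation with the conductor, and let $\iota$ be the gluing involution on the normalisation of $\bar D$. Let $Y=\bigsqcup Y_i\to\bar X$ be the minimal resolution and $D$ the strict transform of $\bar D$. The pull-back of $K_X$ to $Y$ is
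$$P=K_Y+\Delta,\qquad \Delta=D+\sum d_EE,\qquad 0\le d_E\le1,$$
where $E$ runs over the exceptional curves. The divisor $P$ is nef. It has degree zero exactly on the exceptional curves, and these satisfy $K_YE\ge0$. The volumes $v_i=(P|_{Y_i})^2$ are positive and have sum 1.

A nonzero section $\xi$ of $m(K_{\bar X}+\bar D)$ on $\bar X_i$ is a rational $m$-canonical form with
$$Z(\xi):=\operatorname{div}_Y(\xi)+m\Delta\ge0\quad\text{on }Y_i.$$
The divisor $Z(\xi)\equiv mP$ is the pull-back of the zero divisor of $\xi$. If $\xi\in R_m$, its support is the full preimage in $Y_i$ of the zero set of $\xi$ in $X=\operatorname{Proj}R$.

We use two standard facts.

**Gluing** [K1, Prop. 5.8]. A section of $m(K_{\bar X}+\bar D)$ descends to $X$ if and only if $\iota$ multiplies its residue along $\bar D$ by $(-1)^m$.

**The ring $R$ is Gorenstein.** Indeed, $H^1(\omega_X^{[m]})=0$ for $m\ge2$ by [LR, Prop. 21]. By Serre duality and $q=0$ it vanishes for all $m\in\mathbb Z$. So $R$ is Cohen–Macaulay, and duality identifies its canonical module with $R(1)$.

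**Lemma 3.** *Let $R_1=\langle x_0,x_1\rangle$ and $R_2=\langle x_0^2,x_0x_1,x_1^2,y\rangle$.*

(a) *If $x_0,x_1,y$ have no common zero on $X$, then $2K_X$ is Cartier.*

(b) *Suppose that $x_0y=\varepsilon x_1^3$, and that $x_0,x_1,y,w$ have no common zero for some $w\in R_3$. Then $X$ has type C.*

*Proof.* (a) At each point one of $x_0^2,x_1^2,y$ generates $\omega_X^{[2]}$.

(b) The elements $x_1$, $x_0^2+y$, $w$ have no common zero, so they form a regular sequence. The quotient $\bar R$ is an Artinian Gorenstein ring with Hilbert series $(1+\tau+\tau^2)(1+\tau^5)$. In degrees $\le2$ it is spanned by $1,x_0,x_0^2$.

Let $z\in R_5$ span $\bar R_5$. The pairing $\bar R_2\times\bar R_5\to\bar R_7$ is perfect, so $x_0^2z\ne0$ in $\bar R$. Hence $1$ and $z$ generate $R$ as a module over
$$S=\mathbb C[x_0,x_1,y,w]/(x_0y-\varepsilon x_1^3).$$
Comparing Hilbert series gives $R=S\oplus Sz$. Now complete the square in the relation for $z^2$. ∎

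## 3. The canonical pencil

Fix a component $Y_i$ and write $v=v_i$. Let $x,x'$ be linearly independent sections of $K_{\bar X}+\bar D$ on $\bar X_i$, and put $t=x'/x$. The discrepancy estimates below are of the kind used for logarithmic Noether inequalities [TZ, Ch].

**Lemma 4.** *Assume either that $v<1$, or that $x,x'\in R_1$ and $2K_X$ is not Cartier.*

(i) *The map $t:Y_i\to\mathbb P^1$ is a morphism with irreducible general fibre $F$, and $0<c:=PF\le v$.*

(ii) *The horizontal part of $\operatorname{div}(x)$ is $-D^h$, where $D^h$ is the horizontal part of $D$. Hence $F$ is elliptic and disjoint from $D$, or rational and meets $D$ in two points.*

(iii) *Every horizontal exceptional curve $\Sigma$ is a section, and $d_\Sigma\ge\frac13$. The horizontal part of $Z(x)$ is $\sum d_\Sigma\Sigma$, so $c=\sum d_\Sigma$.*

(iv) *If $c<\frac23$, there is exactly one such $\Sigma$, and $n=-\Sigma^2$ satisfies*
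$$n\le \frac{2}{1-c},\qquad v\le nc^2 .$$
*If both are equalities, then $\Sigma$ meets no other component of $\Delta$, and $P\equiv c(nF+\Sigma)$.*

*Proof.* Write the divisors $Z(\xi)$, for $\xi\in\langle x,x'\rangle$, as $M+Z_0$. Here $Z_0\ge0$ is the fixed $\mathbb Q$-divisor, and the integral divisor $M$ moves in a pencil without fixed components. Then $0<PM\le v$, and the Hodge index theorem gives $M^2\le (PM)^2/v\le v\le1$.

*Step 1: $M^2=0$.* Otherwise $v=1$ and $M\equiv P$, so $Z_0=0$. The common zero set of $R_1$ in $X$ then has as its full preimage the single base point $p$ of the pencil. So $\omega_X$ is invertible away from the image of $p$, and $\bar X$ is smooth at $p$. If $p\notin\bar D$, then $X$ is Gorenstein. Otherwise there are analytic coordinates at $p$ in which one of the following holds:

* $\bar D=\{u_2=0\}$ and $\iota(u_1)=-u_1$;
* $\bar D=\{u_1u_2=0\}$, and $\iota$ either exchanges $u_1$ and $u_2$ or acts by $-1$ on each branch.

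The square of $du_1\wedge du_2/u_2$, respectively of $du_1\wedge du_2/(u_1u_2)$, has invariant residue. It therefore descends to a local generator of $\omega_X^{[2]}$. In every case $2K_X$ is Cartier, contrary to the hypothesis.

Thus $t$ is a morphism with fibre $M$. Put $c=PM=Z_0M$.

*Step 2: the horizontal part of $\operatorname{div}(x)$.* Let $E$ be a horizontal curve and $e$ its coefficient in $Z_0$. Then $e\le c\le1$. If $e=1$, then $c=v=1$ and $PZ_0=0$, so $Z_0$ is exceptional and $Z_0^2=-1$.

If $E\subset D$, then $e$ is an integer and $E$ is not exceptional. So $e=0$, and $x$ has a simple pole along $E$. If $E$ is exceptional, then $0=PE=ME+Z_0E$ forces $e>0$, so $x$ has no pole along $E$. There are no poles outside $\Delta$.

Suppose $x$ has a zero along $E$. Then $e=1$, the curve $E$ is exceptional, and $d_E=0$. From $0=K_YE+\Delta E$ we see that $K_YE=0$ and that $E$ is disjoint from $\Delta$. The same then holds for its exceptional neighbours, and inductively for its whole connected component of the exceptional locus. The part $Z'$ of $Z_0$ supported there is nonzero and integral, with $K_YZ'=0$. Hence $Z'^2$ is even and $Z_0^2\le Z'^2\le-2$, a contradiction.

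*Step 3: horizontal exceptional curves.* Let $\Sigma$ be one, and put $d=d_\Sigma$, $k=M\Sigma$, $n=-\Sigma^2$. By Step 2 its coefficient in $Z_0$ is $d$, so $kd\le c\le1$. If $d=1$, then $k=1$.

Let $d<1$. Then $(K_Y+\Sigma)\Sigma<P\Sigma=0$, so $\Sigma\cong\mathbb P^1$. Put $r=(K_Y+\lfloor\Delta\rfloor)\Sigma\ge n-2$. Since $K_Y+\lfloor\Delta\rfloor\sim M+\lfloor Z_0\rfloor$ and $\Sigma\not\subset\lfloor Z_0\rfloor$, we have $r\ge k$. Also $0=P\Sigma\ge r-dn$. Therefore
$$d\ge\frac rn\ge\frac r{r+2}\ge\frac k{k+2}\ge\frac13 .$$

If $k\ge2$, then $kd\le1$ forces $k=2$, $d=\frac12$, $n=4$ and $c=v=1$. In that case $P\Sigma=0$ shows that $\Sigma$ meets no other component of $\Delta$. The divisor $Q=M+\frac12\Sigma$ has $Q^2=PQ=P^2=1$, so $Q\equiv P$ and $Z_0=\frac12\Sigma$. The only common zero of $R_1$ is then a $\frac14(1,1)$ point. So $2K_X$ is Cartier, which is excluded.

Thus every $\Sigma$ is a section. At least one exists because $c>0$, so the general fibre is irreducible. Together with adjunction on $F$, this proves (i)–(iii).

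For (iv), uniqueness follows from (iii). The first inequality and its equality case follow from
$$0=P\Sigma=n-2-cn+(\Delta-c\Sigma)\Sigma.$$
The second is the Hodge index theorem for $P$ and $F+\frac1n\Sigma$, whose square is $\frac1n$. ∎

**From here to the end of §6 we assume that $2K_X$ is not Cartier.** Call $Y_i$ *moving* if $R_1$ restricts injectively to it. Lemma 4 applies on every moving component to any basis $x,x'$ of $R_1$.

By Lemma 4(ii) and the gluing criterion, $\iota$ permutes the horizontal conductor curves of the moving components, and $t\circ\iota=t$ on them. So, for general $\lambda$, it pairs off the points of $D$ on the fibres $\{t=\lambda\}$. Identify these pairs to obtain a nodal curve $G$. When $G$ is connected, it is a smooth elliptic curve or a cycle of one or more rational curves, so $\omega_G\cong\mathcal O_G$.

Let $\mathcal K$ be the ring of rational functions on the moving components that are generically regular and $\iota$-invariant along $D^h$. It contains $\mathbb C(t)$, and it contains $\xi/x^m$ for every $\xi\in R_m$. Riemann–Roch on $G$ gives:

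$(\ast)$ *If $G$ is connected, the restriction of $f\in\mathcal K$ to a general $G$ is either constant or has at least two poles, counted with multiplicity.*

For $\xi\in R_m$, the poles of $\xi/x^m$ on $G$ are bounded by $m\beta$, where $\beta=\sum d_\Sigma\Sigma|_G$.

**Lemma 5.** *Let $Y_i$ be moving. Let $V_m$ be the restriction of $R_m$ to $Y_i$, and put $W_m=V_m\cap\mathbb C(t)x^m$.*

(a) *We have $(\dim W_m-1)c\le mv$.*

*Suppose moreover that $Y_i$ is the only moving component.*

(b) *If $V_l\ne W_l$, then $lc\ge2$.*

(c) *Suppose that equality holds in (a) for some $m\geq 1$, that $lc=2$, and that $w\in V_l\setminus W_l$. Then $W_m$ and $w$ have no common zero on $X_i$.*

*Proof.* (a) Put $r=\dim W_m-1$. Given general fibres $F_1,\dots,F_r$, some nonzero $\xi\in W_m$ has $Z(\xi)=F_1+\dots+F_r+N$ with $N\ge0$. Intersect with $P$.

(b) This follows from $(\ast)$, since $\deg\beta=c$.

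(c) Now the divisor $N$ above is exceptional. Use two disjoint sets of $r$ fibres. We find that the preimage in $Y_i$ of a common zero $q\in\bar X_i$ of $W_m$ meets two different fibres. This preimage is connected, so it contains a horizontal exceptional curve $\Sigma$. By $(\ast)$, the polar divisor of $w/x^l$ on $G$ is exactly $l\beta$. Hence $\Sigma\not\subset Z(w)$, and $w$ does not vanish at $q$. ∎

## 4. Irreducible surfaces: the degree of the pencil

In §§4–5, $X$ is irreducible, so $v=1$ and $V_m=R_m$. Choose $y\in R_2\setminus\operatorname{Sym}^2R_1$.

If $y\notin W_2$, then $c=1$ by Lemma 5(b). By Lemma 5(c) with $m=1$, the sections $x,x',y$ have no common zero. By Lemma 3(a) this is excluded. Hence $R_2=W_2$, and Lemma 5(a) gives $c\le\frac23$.

Suppose there is $w\in R_3\setminus W_3$. Then $c=\frac23$, and by Lemma 5(c) with $m=2$, the space $R_2$ and $w$ have no common zero. The six monomials of degree 3 in $x,x',y$ lie in $W_3$, which has dimension at most 5. So there is a relation $g_1(x,x')y=g_3(x,x')$. Since $R$ is a domain and $y\notin\operatorname{Sym}^2R_1$, the linear form $g_1$ is nonzero and does not divide $g_3$. After a change of generators the relation reads $x_0y=x_1^3$. By Lemma 3(b), **$X$ has type C**.

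It remains to treat the case $R_3=W_3$, which we assume through §5. Lemma 5(a) gives $c\le\frac35$. By Lemma 4, $Z(x)=c\Sigma+B$, where $\Sigma\cong\mathbb P^1$ is an exceptional section and $B\ge0$ is vertical. We shall prove that $c=\frac35$.

### The polygon

We use the description of Newton–Okounkov polygons by Zariski decomposition [LM, §6.2; KLM]. For $0\le u\le c$ let
$$u\Sigma+B=P_u+N_u$$
be the Zariski decomposition, and put $\varphi(u)=P_u\Sigma\ge0$. Since $u\Sigma+B\equiv P-(c-u)\Sigma$, the function $\varphi$ does not depend on $x$.

The curve $\Sigma$ is not a component of $N_u$. Otherwise $H=(c-u)\Sigma+N_u\equiv P-P_u$ would be a nonzero divisor with negative definite support on which $P_u$ is trivial, whereas $H^2=HP\ge0$. Consequently
$$\varphi(u)=n(c-u)-N_u\Sigma\le n(c-u).\tag{1}$$

The coefficients of $N_u$ are convex in $u$, by minimality of the negative part. So $\varphi$ is concave. For $u>0$ the divisor $u\Sigma+B$ is big, and its volume has derivative $2P_u\Sigma$ [BFJ, Thm. A]. The volume is 0 at $u=0$ and 1 at $u=c$. Hence
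$$\int_0^c\varphi=\tfrac12 .\tag{2}$$

For rational $\rho>0$ put
$$L(\rho)=\{f\in\mathcal K:\operatorname{div}f+\rho Z(x)\ge0\}\cup\{0\},$$
so that $R_m/x^m\subset L(m)$. Filter $L(\rho)$ by the pole order $k$ along $\Sigma$, and let $\ell(\rho,k)$ be the dimension of the $k$-th graded piece. By $(\ast)$, it is zero unless $0\le k\le\rho c$ and $k\neq1$.

An element of pole order $\le k$ is a section of $\lfloor k\Sigma+\rho B\rfloor$, hence of $\lfloor\rho P_{k/\rho}\rfloor$. The coefficient of $\Sigma$ in $\rho P_{k/\rho}$ is the integer $k$, so rounding down does not increase the degree on $\Sigma$. Restriction to $\Sigma$ therefore gives
$$\ell(\rho,k)\le1+\lfloor\rho\,\varphi(k/\rho)\rfloor .\tag{3}$$
In particular, for $m\geq 2$,
$$p_m\le\sum_{0\le k\le mc,\ k\ne1}\bigl(1+\lfloor m\varphi(k/m)\rfloor\bigr).\tag{4}$$
Taking $m=3$ gives $\varphi(0)\ge\frac53$. Finally, concavity and (2) give
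$$u\varphi(0)+c\varphi(u)\le1\quad(0\le u\le c),\qquad\text{and in particular}\quad c\varphi(0)\le1.\tag{5}$$

**Proposition 6.** *We have $c=\frac35$ and $\varphi(u)=\frac53-\frac{25}9u$.*

*Proof.* Suppose $c<\frac35$. Lemma 4(iv) gives $n\le4$, and then $c\ge\frac12$.

*Case $c=\frac12$.* Equality holds throughout Lemma 4(iv). So $P\equiv2F+\frac12\Sigma$, and $\Sigma$ meets no other component of $\Delta$. Every component $E$ of $D$ has $2FE=PE>0$, so it is horizontal.

The vertical divisor $B\equiv2F$ equals $t^*A$ for a $\mathbb Q$-divisor $A$ of degree 2, by Zariski's lemma. In each fibre, the component meeting $\Sigma$ has multiplicity one and is not in $\Delta$, so its coefficient in $Z(x)$ is an integer. Thus $A$ is integral. The gluing criterion now gives $H^0(\mathbb P^1,A)\,x\subset R_1$. This contradicts $\dim R_1=2$.

*Case $\frac12<c<\frac35$.* By (5), $\varphi(0)=2-\delta$ with $0<\delta\le\frac13$. We compare (4) with the identity
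$$\sum_{0\le k\le m/2,\ k\ne1}(2m-4k+1)=p_m+1\qquad(m\ge2).$$
If $m\delta>1$, the term $k=0$ of (4) is at most $2m-1$, which is two less than in this identity. Hence:

$(\dagger)$ *If $m\delta>1$, there is an integer $k$ with $2\le k\le mc$ such that $k>m/2$ or $m\varphi(k/m)\ge2m-4k+1$.*

Let $m\ge5$ be the odd integer with $m-2\le1/\delta<m$, and take $k$ as in $(\dagger)$.

If $k>m/2$, then $c\ge\frac{m+1}{2m}$. By (5), $\frac{m+1}{2m}\left(2-\frac1{m-2}\right)\le1$, that is, $m\le5$. But then $c\ge\frac35$, a contradiction.

So $k\le\frac{m-1}2$ and $\varphi(k/m)\ge j/m$, where $j=2m-4k+1\ge3$. By (1) and $n\le4$ we get $c\ge\frac12+\frac1{4m}$. Now (5) gives
$$m\ge(2-\delta)k+\Bigl(\frac12+\frac1{4m}\Bigr)j=m+\frac12+\frac j{4m}-\delta k .$$
Therefore
$$1+\frac3{2m}\le2k\delta\le\frac{m-1}{m-2}.$$
This forces $m\le6$. So $m=5$, $k=2$, $\varphi(\frac25)\ge\frac35$ and $4\delta>1$.

We may now apply $(\dagger)$ with $m=4$. It gives $\varphi(\frac12)\ge\frac14$, and hence $c\ge\frac9{16}$ by (1). By concavity,
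$$2\int_0^c\varphi\ \ge\ \frac25\Bigl(\frac53+\frac35\Bigr)+\frac1{10}\Bigl(\frac35+\frac14\Bigr)+\frac1{16}\cdot\frac14=\frac{119}{120}+\frac1{64}>1,$$
which contradicts (2).

So $c=\frac35$. By (5) and (1), $\varphi(0)=\frac53$ and $\varphi(c)=0$. The linear function with these end values already has integral $\frac12$, so it equals $\varphi$. ∎

## 5. Irreducible surfaces: the equation of degree 51

Let $A$ be the largest $\mathbb Q$-divisor on $\mathbb P^1$ with $t^*A\le Z(x)$. Then $L(m)\cap\mathbb C(t)=H^0(\lfloor mA\rfloor)$. Intersecting with $P$ gives $\deg A\le\frac53$. Since $R_2=W_2$ and $R_3=W_3$, we have $\deg\lfloor2A\rfloor\ge3$ and $\deg\lfloor3A\rfloor\ge5$.

So $3A$ is integral of degree 5, and the fractional part of $2A$ has degree $\frac13$. Thus $A$ has exactly one non-integral coefficient, say at $q$. It follows that $A+\operatorname{div}h=\frac53[q]$ for some $h\in H^0(\lfloor A\rfloor)=R_1/x$. Replace $x$ by $hx$ and take $q=\infty$. Then $A=\frac53[\infty]$ and
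$$Z(x)=\tfrac53F_\infty+N,\qquad N\ge0,\qquad PN=0,$$
so $N$ is exceptional.

Consider the graded domain $T=\bigoplus_{r\ge0}T_r$, where $T_0=\mathbb C$ and $T_r=L(r/5)$. Since $Z(x)$ is a pull-back from $\bar X$, a nonzero $f\in\mathcal K$ lies in $T_r$ if and only if
$$\operatorname{div}f+\tfrac r3F_\infty\ge0\quad\text{along every non-exceptional curve.}\tag{6}$$

Give formal variables $a,b,s,z$ the weights $1,3,17,25$. Call a monomial $a^ib^js^ez^l$ *standard* if $e\le2$. Let $h(r)$ be the number of standard monomials of weight $r$.

Each integer $k\ge0$ other than 1 is uniquely of the form $2e+3l$ with $0\le e\le2$ and $l\geq0$, and then $17e+25l=\lceil25k/3\rceil$. So, for $k\le 3r/25$, the number of standard monomials of weight $r$ with this value of $k$ is $1+\lfloor r/3-25k/9\rfloor$. By Proposition 6 this is exactly the bound (3) for $\ell(r/5,k)$. Hence
$$\dim T_r\le h(r).\tag{7}$$

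We claim that $h(5m)=\dim R_m$. For $m=1,\dots,6$ one counts $2,4,6,9,13,18$. For $m\ge7$, counting the monomials with $l=0$ gives
$$h(5m)-h(5m-25)=\sum_{e=0}^2\Bigl(1+\Bigl\lfloor\frac{5m-17e}3\Bigr\rfloor\Bigr)=5m-15=p_m-p_{m-5},$$
which proves the claim.

Therefore $R_m/x^m=T_{5m}$ and $X=\operatorname{Proj}T$. Moreover (3) is an equality for integral $\rho$ and all $k\neq1$ with $0\le k\le\rho c$.

We now realise the four variables in $T$. Let $a=1\in T_1$ and $b=t\in T_3$. Since $\ell(5,3)=1$, there is $z\in T_{25}$ with pole order 3 along $\Sigma$.

The space $T_{20}$ has dimension 9, and its elements have pole order at most 2. Their restrictions to a general curve $G$, lying over $t=\lambda$, thus span a space of dimension at most 2. So the kernel of restriction has dimension at least 7. On the other hand, $T_{20}\cap\mathbb C(t)$ consists of the polynomials of degree $\le6$, and it meets the kernel in dimension 6. Choose $f\notin\mathbb C(t)$ in the kernel. By (6), $s=f/(t-\lambda)$ lies in $T_{17}$. By $(\ast)$ its pole order is 2.

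A standard monomial in these elements has pole order $2e+3l$, and $t$ is non-constant on $\Sigma$. So the standard monomials of each weight are linearly independent. By (7) they form a basis of $T$. Hence $T$ is the quotient of $\mathbb C[a,b,s,z]$ by the single relation expressing $s^3$ in this basis:
$$\gamma az^2+(g_9s+g_{26})z=s^3+g_{17}s^2+g_{34}s+g_{51},\qquad g_i\in\mathbb C[a,b].$$

Only $s^3$ and $az^2$ have pole order 6, so $\gamma\ne0$, and we may take $\gamma=1$. We then make three changes of variable.

1. Shift $z$ by a multiple of $s$ to make $g_9=\theta b^3$.
2. Shift $s$ to make $g_{17}=0$.
3. Shift $z$ by a polynomial in $a,b$ to remove $g_{26}$, which is divisible by $a$ because $3\nmid26$.

Thus **$X$ has type RU**. This completes the classification of irreducible surfaces.

## 6. Reducible surfaces of index three

Let $X$ be reducible of index 3. Then $3P$ and $3\Delta$ are integral, and $v_i=P(K_Y+D)|_{Y_i}\in\frac13\mathbb Z$. So the volumes are $(\frac13,\frac23)$ or $(\frac13,\frac13,\frac13)$.

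Let $\Gamma_i$ be the part of $D|_{Y_i}$ that is glued to other components. It is nonzero, since $X$ is connected in codimension one. A section vanishing identically on $X_j$ vanishes along all conductor curves glued to $Y_j$.

**Step 1: $P\Gamma_i\ge\frac23$.** On $Y_i$, the integer
$$3P(3P+K_Y)=12v_i-3PD$$
is even by Riemann–Roch, so $3PD$ is even. On the part of $D|_{Y_i}$ that is glued to itself, the map to $X$ factors through the quotient by $\iota$. Since $3K_X$ is Cartier, $3P$ has even degree on that part. So $3P\Gamma_i$ is even and positive.

In particular, no nonzero element of $R_1$ is supported on a single component of volume $\frac13$.

**Step 2: a component of volume $\frac13$ is not moving.** Let $v_1=\frac13$, and suppose first only that $h^0(\bar X_1,K_{\bar X}+\bar D)\ge2$. Apply Lemma 4 to a pencil in this space. We get $c=\frac13$, with equality throughout (iv). So $P\equiv F+\frac13\Sigma$ with $\Sigma\cap D=\emptyset$, and
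$$PE=FE\in\mathbb Z_{>0}\quad\text{for every component $E$ of }D|_{Y_1}.\tag{8}$$

Now suppose $Y_1$ is moving. By (8) all its conductor curves are horizontal, so its neighbours are moving. If there are three components, the same applies to those neighbours. Thus all components are moving and $G$ is connected.

The divisor $\beta$ has degree at most 1 and coefficients in $\{\frac13,\frac23\}$, so $\deg\lfloor2\beta\rfloor\le1$. By $(\ast)$, $\xi/x^2$ is constant on $G$ for every $\xi\in R_2$. Hence $R_2$ injects into the space $W_2$ of $Y_1$. Lemma 5(a) gives $3\cdot\frac13\le\frac23$, a contradiction.

**Step 3: there are only two components.** Suppose there are three. None is moving, so there are nonzero $\xi_2,\xi_3\in R_1$ vanishing on $X_2$ and $X_3$ respectively. By Step 1 both are nonzero on $Y_1$. They are proportional there, because $Y_1$ is not moving. Hence $Z(\xi_2)\ge\Gamma_1$ on $Y_1$, which contradicts Step 1.

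**Step 4: the ring.** We have $v_1=\frac13$ and $v_2=\frac23$. By Step 1, $Y_2$ is moving. By Step 2, there is a basis $x_0,x_1$ of $R_1$ with $x_0|_{X_1}=0$. Then $Z(x_0)\ge\Gamma_2$ on $Y_2$, so $P\Gamma_1=P\Gamma_2=\frac23$. This is not an integer, so (8) shows that
$$h^0(\bar X_1,K_{\bar X}+\bar D)\le1.\tag{9}$$

On $Y_2$ we have $c\in\{\frac13,\frac23\}$. The value $\frac13$ would give $v_2\le\frac13$ by Lemma 4(iv), so $c=\frac23$. By Lemma 5, $V_2=W_2$ and $\dim W_m\le m+1$.

Since $\dim R_2=4$, some nonzero $y\in R_2$ vanishes on $X_2$. Then $x_0y=0$ and $R_2=\langle x_0^2,x_0x_1,x_1^2,y\rangle$. On $Y_1$ the effective divisor $Z(y)-\Gamma_1$ has $P$-degree zero. So the zero divisor of $y$ on $\bar X_1$ is exactly the image of $\Gamma_1$.

If $\xi\in R_3$ vanishes on $X_2$, then $\xi/y$ is a section of $K_{\bar X}+\bar D$ on $\bar X_1$. By (9), $\dim V_3\ge5>\dim W_3$. Choose $w\in R_3$ whose restriction to $Y_2$ is not in $W_3$.

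By Lemma 5(c) with $m=1$ and $l=3$, the sections $x_0,x_1,w$ have no common zero on $X_2$. All zeros of $y$ lie on $X_2$. So Lemma 3(b) applies, and **$X$ has type C with $\varepsilon=0$**.

*Remark.* This case occurs. For $\varepsilon=0$ and general $f_{10}$, Bertini's theorem shows that the surface has normal crossings away from the coordinate point of $w$. At that point the term $w^3x_1$ eliminates $x_1$, leaving the slc singularity $(x_0y=0)\subset\frac13(1,2,2)$.

## 7. The converse and the moduli space

**End of the proof of Theorem 1.** Let $X$ be an slc surface of type C or RU. In both ambient spaces the weights are pairwise coprime, so $\mathcal O(1)$ is invertible outside finitely many coordinate points. The coordinate ring of $X$ is a complete intersection. Hence the sheaves $\mathcal O_X(r)$ are $S_2$, and their spaces of sections are its graded pieces.

Adjunction gives $\omega_X^{[m]}=\mathcal O_X(m)$, respectively $\mathcal O_X(5m)$. The Hilbert series of $R$ is the required one. This is immediate for type C, and for type RU it is the computation of $h(5m)$ in §5.

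At a coordinate point of weight $e$ lying on $X$, the sheaf $\mathcal O_X(r)$ is invertible if and only if $e\mid r$. Indeed, a local generator is a function of weight $r$ on the $\mu_e$-cover with no zero outside the fixed point, hence with no zero at all. The coordinate points of weight $>1$ on $X$ are:

* for type C, that of $w$, and also that of $y$ exactly when $y^5$ is absent;
* for type RU, that of $z$, and also that of $b$ exactly when $b^{17}$ is absent.

This gives the stated indices. ∎

**Proof of Corollary 2.** As the coefficients vary, the sheaves $\mathcal O(r)$ are flat and commute with base change. Being slc is an open condition in such a family [K2]. So each of the types C and RU forms a KSBA family over an open subset of an affine space. Recall also that being irreducible, and having $mK$ Cartier, are open conditions in KSBA families.

(1) The bound follows from Theorem 1. All six values occur on normal surfaces [FPRR, CFPRR].

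(2) Deform the first equation of type C to $x_0y=\varepsilon x_1^3+\mu w$. For small $\mu\ne0$ we can eliminate $w$, and we obtain a surface of type A. So the closure of the type C locus is an irreducible closed subset of $\mathfrak M^{cl}$ containing no Gorenstein surface. By Theorem 1 it contains the divisor $\mathfrak D_{1/18}$, so it equals it. The statement on components follows by openness.

(3) The type RU locus is irreducible, and by Theorem 1 it contains all Rana–Urzúa surfaces. So its closure is the component $\mathfrak M^{RU}$. Every other irreducible surface has type A or C and lies in $\mathfrak M^{cl}$. Again we conclude by openness.

(4) We use the involution obstruction of [FPRR]. Call an involution *good* if it acts by scalars on $R_1$ and on $R_4$, but not on $R_5$. On a surface of type A, the map $z\mapsto-z$ is good. In a one-parameter smoothing it extends, after base change, to the central fibre [FPRR, Prop. 2.6]. The extension is good, because the spaces $R_m$ form vector bundles and their eigenspaces have constant rank. So every smoothable surface has a good involution.

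Let $X$ have type RU, and let $\sigma$ be a good involution. It fixes the functions $b/a^3$ and $s/a^{17}$, which are ratios of elements of $R_1$ and $R_4$ respectively. So $\sigma$ is the Galois involution of $\mathbb C(X)$ over the field they generate:
$$\sigma^*(z/a^{25})=-(z+\theta b^3s/a)/a^{25}.$$
Since $\sigma$ preserves $R_5$ and the line spanned by $a^{25}$, the element $\theta b^3s$ is divisible by $a$ in the coordinate ring. There are no relations in degree 26, so $\theta=0$. Conversely, if $\theta=0$, then $z\mapsto-z$ is good.

Thus the surfaces with $\theta\ne0$ are not smoothable. Moreover, the loci $\theta=0$ and $\theta\ne0$ are disjoint constructible subsets of $\mathfrak M^{RU}$, and the second is dense. The closure of the first is therefore a proper irreducible closed subset. It contains the cuspidal Rana–Urzúa surfaces, since these are smoothable [CFPRR]. So it equals the divisor $\mathfrak D_{cusp}\subset\mathfrak M^{cl}$. Together with the proof of (2) and the definition of $\mathfrak D_A$, this proves (4).

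(5) By openness, the index is even on $\mathfrak D_A$ and divisible by 5 on $\mathfrak M^{RU}$. No index in (1) is divisible by 10. ∎

## References

[AEHK] H. Akaike, M. Enokizono, M. Hattori, Y. Koto, *Normal stable degenerations of Noether–Horikawa surfaces*, arXiv:2507.17633.

[BFJ] S. Boucksom, C. Favre, M. Jonsson, *Differentiability of volumes of divisors and a problem of Teissier*, J. Algebraic Geom. 18 (2009).

[Ch] J. Chen, *The minimal and next minimal volumes of normal KSBA stable surfaces with $p_g\ge2$*, arXiv:2308.01473.

[CFPR] S. Coughlan, M. Franciosi, R. Pardini, S. Rollenske, *2-Gorenstein stable surfaces with $K_X^2=1$ and $\chi(X)=3$*, arXiv:2409.07854.

[CFPRR] S. Coughlan, M. Franciosi, R. Pardini, J. Rana, S. Rollenske, *On T-divisors and intersections in the moduli space of stable surfaces $\overline{\mathfrak M}_{1,3}$*, J. London Math. Soc. (2023), arXiv:2111.12425.

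[FPR] M. Franciosi, R. Pardini, S. Rollenske, *Gorenstein stable surfaces with $K_X^2=1$ and $p_g>0$*, arXiv:1511.03238.

[FPRR] M. Franciosi, R. Pardini, J. Rana, S. Rollenske, *I-surfaces with one T-singularity*, arXiv:2012.05838.

[K1] J. Kollár, *Singularities of the Minimal Model Program*, Cambridge University Press, 2013.

[K2] J. Kollár, *Families of Varieties of General Type*, Cambridge University Press, 2023.

[KLM] A. Küronya, V. Lozovanu, C. Maclean, *Convex bodies appearing as Okounkov bodies of divisors*, Adv. Math. 229 (2012).

[LM] R. Lazarsfeld, M. Mustaţă, *Convex bodies associated to linear series*, Ann. Sci. Éc. Norm. Supér. 42 (2009).

[LR] W. Liu, S. Rollenske, *Pluricanonical maps of stable log surfaces*, Adv. Math. 258 (2014).

[TZ] S. Tsunoda, D.-Q. Zhang, *Noether's inequality for non-complete algebraic surfaces of general type*, Publ. RIMS 28 (1992).
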